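\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Minimum degree thresholds for Hamilton $\ell$-cycles]{Minimum $d$-degree thresholds for Hamilton $\ell$-cycles for almost all $d$ and $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic minimum $d$-degree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs for all but $k^{1+o(1)}$ of the $(k-1)^2$ pairs $(d,\ell)$.
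In particular, if $(k-\ell)\nmid k$ and $d\ge C\sqrt k\log^2k$, then the threshold is the larger of two explicit binomial expressions, one coming from connectivity and one from space.
This range of $d$ is best possible up to the logarithmic factor.
\end{abstract}
\maketitle

\section{Introduction}
Dirac \cite{Dirac} proved that a graph on $n\ge3$ vertices is Hamiltonian once its minimum degree reaches $n/2$. Finding the right form of this theorem for hypergraphs is a central problem in extremal combinatorics.
The edges of a \emph{$k$-graph} $H$ are $k$-sets of vertices, and its \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a set of $d$ vertices.
An \emph{$\ell$-cycle} has cyclically ordered vertices, its edges are intervals of length $k$, and successive edges overlap in exactly $\ell$ vertices. It is \emph{Hamilton} if it is spanning.
For $1\le d,\ell<k$, the \emph{Dirac threshold} $h_d^\ell(k)$ is the infimum of all $\delta$ such that, for large $n$ divisible by $k-\ell$, every $n$-vertex $k$-graph with $\delta_d(H)\ge\delta\binom n{k-d}$ has a Hamilton $\ell$-cycle.

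The problem goes back to Katona and Kierstead \cite{KK}.
For tight cycles ($\ell=k-1$), the threshold is $1/2$ when $d=k-1$ \cite{RRS}, $5/9$ when $d=k-2$ \cite{LS22,PRRS,RRRSS}, and $5/8$ when $d=k-3$ \cite{LSV}.
Lin, Wang, Zhang and Zhou \cite{LWZZ} recently found it when $k-d$ is odd and $d$ is at least a constant times $\sqrt{k-d}$.
For most $\ell$, however, $k-\ell$ does not divide $k$. In this case K\"uhn, Mycroft and Osthus \cite{KMO} settled $d=k-1$, and Lang and Sanhueza-Matamala \cite{LS} settled $d=k-2$, extending \cite{BMSSS,BHS}.

\begin{thm}[\cite{KMO,LS}]
Suppose that $(k-\ell)\nmid k$ and let $K=(k-\ell)\lceil k/(k-\ell)\rceil$. Then $h_{k-1}^\ell(k)=1/K$ and
\[
h_{k-2}^\ell(k)=\begin{cases}1/4&\text{if $\ell=k-2$ and $k\ge7$},\\ 1-(1-1/K)^2&\text{otherwise.}\end{cases}
\]
\end{thm}

Gan, Han, Sun and Wang \cite{GHSW} obtained further values with $\ell<k/2$ and $d>\ell$.
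Han, Sun and Wang \cite{HSW} proved that $h_2^2(5)=91/216$, and bounded $h_d^\ell(k)$ in terms of a tiling threshold when $\ell<k/2$ and $d\ge\ell$.
For $d>\ell$ and $(k-\ell)\nmid k$, the Dirac threshold in fact equals a fractional tiling threshold \cite{LS}.
These reductions rest on the fact that the degree condition makes the hypergraph connected in the relevant sense. This fails in general for $d<\ell$, and we know of no previously determined threshold with $d<\ell\le k-2$.

From now on we assume that $(k-\ell)\nmid k$, and we write
\[
s=k-\ell,\qquad m=k-d,\qquad k=qs+r\ \ (1\le r<s),\qquad K=(q+1)s,
\]
\[
\pi_j=\max\Big\{\frac jK,\frac{j-r}{k-r}\Big\}\qquad(0\le j\le k).
\]
The sequence $(\pi_j)$ is convex with $\pi_0=0$ and $\pi_k=1$, so $\pi_j\le j/k$.

The following construction combines the space barrier of \cite{KMO} with the connectivity barrier of Han and Zhao \cite{HZ}.
Let $\pi_{j-1}\le p<\pi_j$, let $n$ be large, and fix a set $R$ of $\lceil pn\rceil$ of the $n$ vertices. Take as edges all $k$-sets $e$ with $|e\cap R|\ge j$ or $|e\cap R|<j-s$.
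Along an $\ell$-cycle, $|e\cap R|$ changes by at most $s$ at each step, so a Hamilton $\ell$-cycle uses edges of one kind only.
It has $n/s$ edges, $rn/s$ of its vertices have degree $q+1$, and the others have degree $q$.
Counting incidences with $R$ gives $|R|\ge\pi_jn$ for edges of the first kind and $|R|<\pi_{j-1}n$ for edges of the second kind. Neither holds, so
\begin{equation}\label{eq:constr}
h_d^\ell(k)\ge1-\max_{0\le i\le d}\PP\big(j-s\le i+\Bin(m,p)<j\big).
\end{equation}
Define
\[
\kappa=1-\min_{0\le p\le1}\ \max_{i\in\mathbb Z}\ \PP\big(i\le\Bin(m,p)<i+s\big),
\qquad
\tau=\max_{1\le j\le m}\PP\big(\Bin(m,\pi_j)\ge j\big).
\]
Optimizing $p$ in \eqref{eq:constr} gives $h_d^\ell(k)\ge\kappa$, and letting $p\to\pi_j$ gives $h_d^\ell(k)\ge\tau$.
The term $j=1$ of $\tau$ is the usual space bound $1-(1-1/K)^m$.

\subsection{Our results}
We show that one of these two bounds is almost always the truth.

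\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Suppose that $(k-\ell)\nmid k$, that $d\ge4$, and that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $d\ge C\sqrt m\log^2m$;
\item $s\ge C\sqrt{k\log k}$, and either $s\le k/3$ or $rd\ge Ck$.
\end{enumerate}
Then
\[
h_d^\ell(k)=\max\{\kappa,\tau\}.
\]
\end{thm}

For a given $k$, only $k^{o(1)}$ values of $s$ divide $k$. Among the remaining pairs $(d,\ell)$, the hypotheses exclude $O(k\log^3k)$, since each $r$ arises from at most two values $s>k/3$.
So Theorem~\ref{main} determines $h_d^\ell(k)$ for all but $k^{1+o(1)}$ of the $(k-1)^2$ pairs.
The constant $C$ comes from a compactness argument and we do not compute it. Our second result involves no unspecified constant.

\begin{thm}\label{general}
If $(k-\ell)\nmid k$ and $d\ge3$, then
\[
\max\{\kappa,\tau\}\le h_d^\ell(k)\le\max\{\kappa,\tau+\kappa/2\}.
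\]
\end{thm}

By Hoeffding's inequality $\kappa/2\le e^{-s^2/(2m)}$, so for $\ell<k/2$ the two bounds differ by at most $e^{-k/8}$. They coincide when $\kappa\ge2\tau$, and this yields irrational thresholds.

\begin{cor}
For every odd $k\ge19$ we have $h_{k-3}^{k-2}(k)=(11-6\sqrt3)/2$.
\end{cor}
\begin{proof}
Here $m=3$ and $s=2$. The minimum defining $\kappa$ is attained when $(1-p)^2=3p^2$, so $\kappa=1-3p(1-p)=(11-6\sqrt3)/2>0.3$. Markov's inequality gives $\tau\le3/(k+1)\le0.15$.
\end{proof}

Condition (i) is sharp up to the logarithmic factor.
Let $k=4s^2+1$ be large, let $d\le\sqrt k/10$, and write $\Phi$ for the standard normal distribution function.
Taking $p=1/2$ and $j=(k+3)/2$ in \eqref{eq:constr} gives
\[
h_d^\ell(k)\ge1-\Phi(0.1)+\Phi(-0.9)-o(1)>0.64.
\]
On the other hand, $\kappa\to2\Phi(-1/2)<0.62$ by the central limit theorem, and $\tau\le1-1/e<0.633$ by Theorem~\ref{feige} below.
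Thus the two barriers reinforce each other in this range. We leave open the exact value there, as well as the case $(k-\ell)\mid k$.

\subsection{New proof ideas}
By a theorem of Lang and Sanhueza-Matamala \cite{LS}, it is enough to choose, in a consistent way, a component of $H$ that has a perfect fractional tiling.
We view the link of each $d$-set as a subset of $V(H)^m$ with the Hamming metric.
Isoperimetry in this space, in the form of Harper's theorem \cite{Harper}, was used in \cite{LWZZ} to find tight components of density above $1/2$, which must then intersect.
Our components can be much smaller. We show instead that a component of a link of density above $\kappa$ never has measure exactly $\kappa/2$, under \emph{any} product measure.
We may therefore deform the measure continuously and track which components lie above $\kappa/2$. This selects one component in each link and shows that the selections fit together.

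The selected component may miss part of its link, so a sharp tiling bound alone does not finish the proof.
Our main lemma says that if the component lies inside a space barrier, then its density falls short of $\tau$ by at least the density of everything disconnected from it.

Section 2 collects isoperimetric and probabilistic tools, and Section 3 proves Theorems~\ref{main} and~\ref{general}. Two analytic lemmas are proved in the appendices.

\section{Preliminaries}
A \emph{product space} is a product $\Omega=\Omega_1\times\dots\times\Omega_m$ of finite linearly ordered probability spaces, with the product order and the product measure $\mu=\mu_1\times\dots\times\mu_m$.
We write $\dist$ for Hamming distance and $N_t(A)$ for the set of points at distance at most $t$ from $A$.
We freely subdivide a point of a factor into consecutive copies, which changes no measures or distances between sets. We also delete points of mass zero, which can only shrink neighbourhoods.

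We use two standard reductions. The second is familiar from the work of Samuels \cite{Samuels}.

\begin{fact}\label{compress}
After subdividing points, sets $A,B\subseteq\Omega$ can be replaced by an up-set $A^+$ and a down-set $B^-$ of the same respective measures, without decreasing their distance or increasing the measures of their neighbourhoods. Every up-set containing $A$ contains $A^+$.
\end{fact}
\begin{proof}
Represent each factor by consecutive half-open intervals of $[0,1)$. For $i=1,\dots,m$ in turn, replace each section of $A$ in direction $i$ by a final interval of the same length, and each section of $B$ by an initial one. Monotonicity in earlier directions is preserved, as is containment in an up-set.

Suppose that $\dist(A,B)>t$, and consider nonempty sections of $A$ and $B$. Their lines differ in at least $t$ of the other coordinates. If they differ in exactly $t$, then the sections are disjoint subsets of $[0,1)$, and so are the new sections. Hence the distance remains larger than $t$.
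Taking $B=\Omega\setminus N_t(A)$ proves the claim about neighbourhoods of $A$, and that for $B$ is symmetric.
\end{proof}

\begin{fact}\label{two}
Given two affine functions of $\mu_i$, we can deform $\mu_i$ continuously to a measure on at most two points, keeping the first function constant and never increasing the second.
\end{fact}
\begin{proof}
While the support has at least three points, the first function is constant on some line through $\mu_i$ in the simplex on that support. Follow this line in the appropriate direction until a mass vanishes.
\end{proof}

A \emph{Bernoulli sum} $Z$ is a sum of independent $\{0,1\}$-valued variables. By Newton's inequalities its mass function is strictly log-concave on its support.
Put $Y=Z+\zeta$, where $\zeta$ is independent and uniform on $[0,1)$, and let $T(y)=\PP(Y\ge y)$.
Define a continuous function $\Psi_Z$ on $[0,1]$ by
\[
\Psi_Z(T(y))=T(y-1)\qquad\text{whenever }T(y)>0.
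\]
It is piecewise linear with slopes $\PP(Z=j-1)/\PP(Z=j)$, so it is nondecreasing and concave. The same holds for its iterates $\Psi_Z^t$.
The next lemma is a version, with unequal biases, of a theorem of Bollob\'as and Leader \cite{BL}.

\begin{lemma}\label{BL}
Let $\Omega=\Omega'\times\{0,1\}^n$, where $\Omega'$ is a single factor and all points have positive mass. Let $Z$ be the sum of the last $n$ coordinates. Then every nonempty up-set $A$ satisfies $\mu(N_t(A))\ge\Psi_Z^t(\mu(A))$.
\end{lemma}
\begin{proof}
Neighbourhoods of up-sets are up-sets, so we may take $t=1$. We use induction on $n$. For $n=0$ both sides equal $1$.
Let the last coordinate equal $1$ with probability $p$, let $a_0\le a_1$ be the measures of the two sections of $A$, and let $T,\Psi$ correspond to the other $n-1$ summands.
Choose $y$ such that $\mu(A)=(1-p)\alpha_0+p\alpha_1$, where $\alpha_0=T(y)$ and $\alpha_1=T(y-1)$. We must show that
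\[
\mu(N_1(A))\ge(1-p)\alpha_1+p\Psi(\alpha_1).
\]
If $a_1\ge\alpha_1$, this follows from $\mu(N_1(A))\ge(1-p)a_1+p\Psi(a_1)$.
Otherwise $\alpha_0<a_0\le a_1<\alpha_1$, and induction and concavity give
\[
\mu(N_1(A))\ge(1-p)\Psi(a_0)+p\Psi(a_1)\ge(1-p)\Psi(\alpha_0)+p\Psi(\alpha_1).
\]
Since $\Psi(\alpha_0)\ge\alpha_1$, we are done.
\end{proof}

\begin{lemma}\label{iso}
Let $A$ have positive measure in a product of $m$ spaces, let $t\ge0$ be an integer, and put $\Lambda=t/\sqrt m$. Then $\mu(N_t(A))\ge\Psi_Z^t(\mu(A))$ for some Bernoulli sum $Z$ with at most $m-1$ terms. Moreover:
\begin{enumerate}[\rm(a)]
\item $\sqrt{-\log\mu(A)}+\sqrt{-\log(1-\mu(N_t(A)))}\ge\sqrt2\,\Lambda$.
\item If $\Lambda\ge1$, then $\mu(N_t(A))\ge\frac12\min\{1,e^{2(\Lambda-1)^2}\mu(A)\}$.
\item Suppose that $m\to\infty$, $\Lambda\to\Lambda_0\in(0,\infty]$ and $\mu(A)\to\alpha$. If $0<\alpha<1$, then $\mu(N_t(A))\ge\Phi(\Phi^{-1}(\alpha)+2\Lambda_0)-o(1)$. If $\alpha=0$, then $\mu(N_t(A))/\mu(A)\to\infty$.
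\end{enumerate}
\end{lemma}
\begin{proof}
Make $A$ an up-set, apply Fact~\ref{two} to $\mu(A)$ and $\mu(N_t(A))$ in all factors but one, and use Lemma~\ref{BL}. This proves the first assertion, so it suffices to prove (a)--(c) for the function $\Psi_Z^t$, which maps $T(y)$ to $T(y-t)$.

The variable $Y$ is a sum of at most $m$ independent variables in $[0,1]$. Hoeffding's inequality for its two tails gives the well-known bound (a).
By (a) we have $\Psi_Z^t(e^{-2(\Lambda-1)^2})\ge1/2$, and (b) follows because $\Psi_Z^t(\alpha)/\alpha$ is nonincreasing.
Since $\Var Y\le m/4$, the first part of (c) follows from the central limit theorem when $\Var Y\to\infty$, and from Chebyshev's inequality when $\Var Y$ is bounded.
For the second part, use the monotonicity of $\Psi_Z^t(\alpha)/\alpha$ and the fact that $\Phi(\Phi^{-1}(\alpha)+2\Lambda_0)/\alpha\to\infty$ as $\alpha\to0$.
\end{proof}

The constant $\kappa$ enters through the following lemma, proved in Appendix~\ref{appA}.

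\begin{lemma}\label{binom}
Let $s\le m$ and let $Z$ be a Bernoulli sum with at most $m$ terms. Then
\begin{enumerate}[\rm(a)]
\item $\PP(j\le Z<j+s)\ge1-\kappa$ for some integer $j$;
\item $\min\{\PP(Z<j),\PP(Z\ge j+s)\}\le\kappa/2$ for every integer $j$.
\end{enumerate}
\end{lemma}

We also need two tail bounds. The first is the sharp form of Feige's inequality.

\begin{thm}[Fu, Han, Wang, Yan, Zhang and Zhou {\cite[Theorem 1.1]{Fu}}]\label{feige}
Let $\Sigma$ be a sum of $m$ independent nonnegative variables with means at most $1$, and let $\delta\ge1$. Then $\PP(\Sigma\ge\EE\Sigma+\delta)\le1-\big(1-\frac1{m+\delta}\big)^m\le1-1/e$.
\end{thm}

For $x\in\mathbb R^k$ with decreasing rearrangement $x_{[1]}\ge\dots\ge x_{[k]}$, put
\[
L(x)=\sum_{j=1}^k(\pi_j-\pi_{j-1})x_{[j]}.
\]
Let $w=(q+1)r$. The first $w$ coefficients equal $1/K$ and the others equal $1/(qs)$.
Thus $L$ is the minimum of the linear forms obtained by permuting these coefficients, and it is symmetric, concave and superadditive.
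We evaluate $L$ on $[0,\infty)^m$ by appending zeros. On this set $\sum x_i/K\le L(x)\le\sum x_i/k$.
The second tail bound is proved in Appendix~\ref{appB}.

\begin{lemma}\label{tail}
Suppose that $\theta\ge1$ and $1-\theta\pi_m\ge3\theta(\pi_m-\pi_{m-1})$. If $X=(X_1,\dots,X_m)$ has independent nonnegative entries with means at most $\theta$, then
\[
\PP(L(X)\ge1)\le\tau(\theta):=\max_{1\le j\le m}\PP\big(\Bin(m,\theta\pi_j)\ge j\big).
\]
\end{lemma}

By convexity, $1-\pi_m\ge d\max\{\pi_m-\pi_{m-1},1/k\}$. So the lemma applies when $d\ge3$ and $\theta=1$, and also when $d\ge4$ and $\theta=1+o(d/k)$.

\section{Hamilton $\ell$-cycles}
\subsection{Connecting lemmas}
We work in a product of $m$ spaces and write $\partial A=N_s(A)\setminus A$.

\begin{defi}
A set $A$ is \emph{heavy} if $\mu(A)>\kappa/2$ and $\mu(\partial A)<1-\kappa$. The \emph{components} of a set $E\subseteq\Omega$ are those of the graph on $E$ that joins points at distance at most $s$.
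\end{defi}

If $s>m$, then $\kappa=0$, every set of positive measure is heavy, and the next two lemmas are trivial. In their proofs we assume $s\le m$, so that $\kappa>0$.

\begin{lemma}\label{exist}
Every heavy set $A$ satisfies $\mu(N_s(A))\ge1-\kappa/2$. Every set $E$ with $\mu(E)>\kappa$ has a heavy component.
\end{lemma}
\begin{proof}
Let $Z$ be a Bernoulli sum with at most $m-1$ terms. For every real $y$, the variable $\lfloor Y-y\rfloor$ is a translate of a Bernoulli sum with at most $m$ terms. By continuity and Lemma~\ref{binom}(b), there is $y_0$ with
\begin{equation}\label{eq:balance}
1-T(y_0)=T(y_0+s)\le\kappa/2.
\end{equation}
Hence $\Psi_Z^s(\kappa/2)\ge1-\kappa/2$. By Lemma~\ref{iso}, $\mu(A)\ge\kappa/2$ implies $\mu(N_s(A))\ge1-\kappa/2$. This proves the first assertion. It also shows that, for every product measure,
\begin{equation}\label{eq:forbid}
\mu(\partial A)<1-\kappa\quad\Longrightarrow\quad\mu(A)\ne\kappa/2.
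\end{equation}

Now move $\mu_1,\dots,\mu_m$ in turn along segments to point masses, never decreasing $\mu(E)$. Each component $A$ of $E$ has $\partial A\cap E=\emptyset$, so $\mu(\partial A)<1-\kappa$ throughout. At the end some component has measure $1$. By \eqref{eq:forbid} its measure never crossed $\kappa/2$, so it was heavy at the start.
\end{proof}

\begin{lemma}[Connecting lemma]\label{connect}
Any two heavy sets are at distance at most $s-1$.
\end{lemma}
\begin{proof}
Suppose that $A,A'$ are heavy and $\dist(A,A')\ge s$. By Fact~\ref{compress} we may assume that $A$ is an up-set and $A'$ is a down-set.
Apply Fact~\ref{two} to $\mu(\partial A)$ and $\mu(\partial A')$ in all factors but one. Both sets stay heavy by \eqref{eq:forbid}, and we are now in the setting of Lemma~\ref{BL}, with $Z$ having at most $m-1$ terms.

Write $\mu(A)=T(y+s)$ and $\mu(A')=1-T(y')$, and let $G(v)=\PP(v\le Y<v+s)$.
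Lemma~\ref{BL} gives $G(y)\le\mu(\partial A)<1-\kappa$. With all orders reversed, it gives $G(y')<1-\kappa$.
Since $N_{s-1}(A)$ misses $A'$, it also gives $T(y+1)\le T(y')$, so $y'\le y+1$.
As both sets are heavy, the point $y_0$ of \eqref{eq:balance} satisfies
\[
y<y_0<y'\le y+1\qquad\text{and}\qquad G(y_0)\ge1-\kappa.
\]
The function $G$ linearly interpolates the log-concave sequence $\PP(j\le Z<j+s)$, so it is unimodal. It follows that $G(y+i)<1-\kappa$ for every integer $i$. This contradicts Lemma~\ref{binom}(a) for $\lfloor Y-y\rfloor$.
\end{proof}

\subsection{Tiling lemma}
In this subsection $X_i\colon\Omega_i\to[0,\infty)$ are functions with means at most $1$, and each factor is ordered so that $X_i$ is nondecreasing. We put $\Sigma=\sum_iX_i$ and
\[
U=\{L(X)\ge1\}\subseteq\{\Sigma\ge k\}.
\]
The up-set $U$ describes a general space barrier. The following lemma is the core of the proof of Theorem~\ref{main}.

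\begin{lemma}[Tiling lemma]\label{tiling}
Assume the hypotheses of Theorem~\ref{main} with $C$ sufficiently large, and let the $X_i$ be identically distributed. Then every heavy set $A\subseteq U$ satisfies $\mu(\partial A)\ge1-\tau$.
\end{lemma}

We first show that subsets of a space barrier expand faster than Lemma~\ref{iso} guarantees. Let
\[
u=2\sqrt m\log^2m,\qquad \gamma=\frac{\log^{3/2}m}{10\sqrt m},\qquad \sigma=1-\Big(1-\frac1{k-u}\Big)^m.
\]

\begin{lemma}\label{expand}
If $m$ is large, $d\ge u+1$ and $A\subseteq\{\Sigma\ge k\}$, then for every integer $t\ge1$,
\[
\sigma\mu(N_t(A))\ge\big(1-(1-\sigma)e^{-\gamma\sigma t}\big)\big(\mu(A)-1/m\big).
\]
\end{lemma}
\begin{proof}
Make $A$ an up-set. In each factor, apply Fact~\ref{two} to $\EE X_i$ and to the left side minus the right side. We may thus assume that every factor has at most two points.
Let $I$ index the two-point factors whose upper point has mass at most $\log^{-3}m$.
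For $i\notin I$, both $|X_i-\EE X_i|$ and $\Var X_i$ are at most $\log^3m$. By Bernstein's inequality,
\[
\PP\Big(\sum_{i\notin I}(X_i-\EE X_i)>u\Big)\le\exp\Big(-\frac{u^2}{2(m+u/3)\log^3m}\Big)\le\frac1m.
\]
Fix the coordinates outside $I$ so that this event fails. By Theorem~\ref{feige} with $\delta=d-u$, the resulting section of $A$ in $\{0,1\}^I$ has measure $\alpha\le\sigma$.

The sum $Z$ of the coordinates in $I$ has variance at most $m/\log^3m$, so by Chebyshev's inequality $\PP(Z=j)\ge\gamma$ for some $j$.
The nonnegative concave function $\Psi_Z(v)-v$ equals $\PP(Z=j)$ at $v=\PP(Z>j)$. Hence $\Psi_Z(v)\ge f(v):=v+\gamma v(1-v)$.
As $f$ is increasing and concave on $[0,1]$, Lemma~\ref{BL} shows that the $t$-neighbourhood of the section has measure at least
\[
f^t(\alpha)\ge\frac\alpha\sigma f^t(\sigma)\ge\frac\alpha\sigma\big(1-(1-\sigma)(1-\gamma\sigma)^t\big).
\]
Averaging over the sections completes the proof.
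\end{proof}

\begin{proof}[Proof of Lemma~\ref{tiling}]
Suppose that there is a sequence of counterexamples with $C\to\infty$. All asymptotic notation refers to this sequence. We pass to subsequences freely, and assume in particular that the same one of (i), (ii) holds throughout.

By Fact~\ref{compress} we may take $A$ to be an up-set, so $B=\Omega\setminus N_s(A)$ is a down-set. Put
\[
a=\mu(A),\qquad b=\mu(B),\qquad x=m/k,\qquad\Lambda=s/\sqrt m.
\]
We have $a+b>\max\{\kappa,\tau\}$, and $b\le\kappa/2<a$ by Lemma~\ref{exist}. Since $\tau\ge1-e^{-m/K}\ge x/4$, it follows that
\begin{equation}\label{eq:basic}
a>\tau/2\ge x/8\qquad\text{and}\qquad(\tau-\mu(U))+\mu(U\setminus A)<b.
\end{equation}
Both summands are nonnegative by Lemma~\ref{tail}. Thus $b>0$, which forces $m>s\ge2$, and hence $k\to\infty$.

Large values of the $X_i$ lead from the vicinity of $B$ into $U\setminus A$, and this limits the expansion of $B$.

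\begin{claim}\label{charge}
If $1\le i\le s$, $0<\lambda\le1$ and $\PP(X_1\ge K/i)\ge\lambda/m$, then $\mu(N_{s-i}(B))\le e(i/\lambda)^ib$.
\end{claim}
\begin{proof}
Let $D=N_{s-i}(B)$, which is a down-set. Choose a final segment of measure $\lambda/m$ in each factor.
For an $i$-set $I\subseteq[m]$, let $D_I$ consist of the points that agree with some point of $D$ outside $I$ and whose coordinates lie in these segments exactly on $I$.
The sets $D_I$ are disjoint subsets of $U\cap N_s(B)\subseteq U\setminus A$. By \eqref{eq:basic} and Harris's inequality in the coordinates outside $I$,
\[
b\ge\binom mi\Big(\frac\lambda m\Big)^i\Big(1-\frac\lambda m\Big)^{m-i}\mu(D)\ge\frac1e\Big(\frac\lambda i\Big)^i\mu(D).\qedhere
\]
\end{proof}

\noindent\textbf{Case 1: $x\to0$.}
The projection of $A$ along any coordinate has measure at most $\mu(N_1(A))$. Therefore
\[
ka\le\sum_i\EE[X_i\mathbf 1_A]\le m\,\mu(N_1(A)),
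\]
a fractional analogue of Frankl's shadow inequality \cite{Frankl}. So $a\le x$ and $\mu(N_1(A))\ge1/8$.
Taking $p=1/2$ in the definition of $\kappa$ gives
\[
2x>\kappa\ge\PP\big(\Bin(m,1/2)\ge(m+s)/2\big).
\]
In particular $\Lambda\to\infty$. We use the standard estimate $2^{-m}\binom mj\ge(2m)^{-1/2}2^{-(2j-m)^2/m}$, for the first $\lfloor\sqrt m\rfloor$ terms of this tail if $s\le m/2$ and for its first term otherwise. It gives $\kappa\ge2^{-(1+o(1))\Lambda^2}$, so eventually $x\ge e^{-0.7\Lambda^2}$.

Since $s<m=o(k)$, we have $K\le4k/3$. If $\Sigma\ge k$ and all $X_i<K/2$, then $\sum_{i\ne j}X_iX_j\ge k^2/3$. By Markov's inequality this has probability at most $3x^2$.
Hence $m\PP(X_1\ge K/2)\ge x/9$, and Claim~\ref{charge} yields
\[
\mu(N_{s-2}(B))\le e(18/x)^2b\le e^{1.5\Lambda^2}b.
\]
However, Lemma~\ref{iso}(a) applied to $N_1(A)$ gives $b\le e^{-(2-o(1))\Lambda^2}$. Lemma~\ref{iso}(b) then gives $\mu(N_{s-2}(B))\ge e^{(2-o(1))\Lambda^2}b$, a contradiction.

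\medskip
From now on $x\to x_0>0$. Then $m\to\infty$ and $a$ is bounded away from zero.
Whenever $s=O(\sqrt{k\log k})$, condition (ii) fails and so (i) holds. In that situation
\begin{equation}\label{eq:small}
u+s=o(d),\qquad\sigma\to\sigma_0:=1-e^{-x_0},\qquad\sigma-\tau\le m\Big(\frac1{k-u}-\frac1K\Big)=o(d/k),
\end{equation}
and Lemma~\ref{expand} with $t=\lceil\sqrt m/\log^{1/4}m\rceil$ gives
\begin{equation}\label{eq:cheeger}
a\le\sigma\mu(N_t(A))+2/m.
\end{equation}

\noindent\textbf{Case 2: $\Lambda\to0$.}
Lemma~\ref{expand}, with $s$ in place of $t$, gives $\mu(\partial A)\ge c\min\{1,\gamma s\}-O(1/m)$ for a constant $c>0$. So $\mu(\partial A)/\Lambda\to\infty$.
But every atom of $\Bin(m,1/2)$ has mass at most $1/\sqrt m$, so $\mu(\partial A)<1-\kappa\le\Lambda$, a contradiction.

\medskip
\noindent\textbf{Case 3: $\Lambda\to\Lambda_0\in(0,\infty]$ and $b$ is bounded away from zero.}
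Lemma~\ref{iso}(a) shows that $\Lambda_0<\infty$, so \eqref{eq:small} and \eqref{eq:cheeger} apply.
Let $\mu(N_t(A))\to\alpha$. Then $\alpha\ge1/2$ because $a>\tau/2$, and $\alpha<1$ because $t=o(s)$ and $N_t(A)$ misses $B$.
By \eqref{eq:cheeger} and Lemma~\ref{iso}(c),
\[
a+b\le g(\alpha)+o(1),\qquad\text{where }g(v)=\sigma_0v+\Phi\big(-\Phi^{-1}(v)-2\Lambda_0\big).
\]
Put $M=\max\{\sigma_0,2\Phi(-\Lambda_0)\}$. The central limit theorem for $\Bin(m,1/2)$ gives $\kappa\ge2\Phi(-\Lambda_0)-o(1)$, so $a+b\ge M-o(1)$.
The function $g$ is convex, as $g'(v)=\sigma_0-\exp(-2\Lambda_0\Phi^{-1}(v)-2\Lambda_0^2)$. Moreover $g(1)=\sigma_0\le M$ and $g(1/2)=\sigma_0/2+\Phi(-2\Lambda_0)<M$. Hence $g(\alpha)<M$, a contradiction.

\medskip
\noindent\textbf{Case 4: $\Lambda\to\Lambda_0\in(0,\infty]$ and $b\to0$.}
Let $B'=N_{\lceil s/2\rceil}(B)$. By Lemma~\ref{iso}(c),
\begin{equation}\label{eq:ratio}
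\mu(B')/b\to\infty.
\end{equation}

\emph{Step 1: concentration.}
Claim~\ref{charge} and \eqref{eq:ratio} imply that $m\PP(X_1\ge K/i)\to0$ for each fixed $i$. So truncating the $X_i$ at a suitable level $o(k)$ changes the vector $X$ with probability $o(1)$.
The truncated variables have variance $o(k)$. Both $\Sigma/k$ and $L$ are $(2/k)$-Lipschitz in each variable, so by the Efron--Stein inequality their truncated versions have variance $o(1)$.
Both are at least $1$ with probability at least $a-o(1)$, so both have mean at least $1-o(1)$. Consequently
\[
\eps:=d/k\to0,\qquad\text{and}\qquad\PP(L(X)<1-\eta)\to0\ \text{ for some }\eta\to0.
\]

\emph{Step 2: either $s\le k/3$ or $rd/k\to\infty$.}
Otherwise $s>k/3$ and (i) holds. Chebyshev's inequality for $\sum_i\min\{X_i,k\}$ gives $m\,\EE[\min\{X_1,k\}^2]\ge ad^2$.
Since $ad^2/(m\log^4m)\to\infty$, we get $\PP(X_1\ge\log^2m)\ge k^{-2}$.
Claim~\ref{charge} with $i=\lceil K/\log^2m\rceil$ and $\lambda=k^{-2}$ now gives $\mu(B')\le e^{o(k)}b$.
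But $\Lambda^2\ge k/9$, so Lemma~\ref{iso}(a) and (b) give $\mu(B')\ge e^{ck}b$ for a constant $c>0$, a contradiction.

\emph{Step 3: $b\ge\eps/4$.}
Let $X_i'=X_i+\eta K\xi_i$, where the $\xi_i$ are new independent Bernoulli variables with mean $\eps/m$. The means of the $X_i'$ are at most $\theta=1+\eta K\eps/m=1+o(\eps)$, and $L(X')\ge L(X)+\eta\sum_i\xi_i$.
Theorem~\ref{feige} gives $1-\mu(U)\ge1/e$. So by Step 1 and Lemma~\ref{tail},
\begin{equation}\label{eq:perturb}
\tau(\theta)\ge\PP(L(X')\ge1)\ge\mu(U)+(1-e^{-\eps})(1/e-o(1))\ge\mu(U)+\eps/3.
\end{equation}

Let $j$ attain the maximum in $\tau(\theta)$ and let $Z\sim\Bin(m,\theta\pi_j)$. Note that $\EE Z\le(k-d/2)\pi_j\le j(1-\eps/2)$.
We claim that $j$ is bounded. Suppose that $j\to\infty$.
If $j\le k/2$, then $\tau(\theta)\le\PP(\Bin(m,j/m)\ge j)=1/2+o(1)$.
If $j>k/2$, then $\EE Z\le j-1$ since $d\ge4$. In this case $\tau(\theta)\le1/2$, because an integer mean of a binomial distribution is a median.
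As $\tau(\theta)\ge1-e^{-m/K}$ and $1-e^{-3/4}>1/2$, we must have $K>4k/3$. Hence $s>k/3$, and $rd/k\to\infty$ by Step 2.
Now if $\pi_j=j/K$, then $\Var Z\le\EE Z\le3j/4$. If instead $\pi_j=(j-r)/(k-r)$, then
\[
(j-\EE Z)^2\ge\big(r(1-\pi_j)+d\pi_j/2\big)^2\ge2rd\,\pi_j(1-\pi_j)\ge\frac{2rd}k\Var Z.
\]
In either case Chebyshev's inequality gives $\tau(\theta)\to0$, which contradicts $\tau(\theta)\ge x/4$.

So $j$ is bounded, and $\tau(\theta)\le\tau+m\pi_j(\theta-1)=\tau+o(\eps)$. By \eqref{eq:basic} and \eqref{eq:perturb}, $b>\tau-\mu(U)\ge\eps/4$.

\emph{Step 4: conclusion.}
Since $b\ge1/k$, Lemma~\ref{iso}(a) gives $s=O(\sqrt{k\log k})$. Thus \eqref{eq:small} and \eqref{eq:cheeger} apply, and $1/m=o(\eps)$. The sets $N_t(A)$ and $B'$ are disjoint because $t=o(s)$. Using Step 3 and \eqref{eq:ratio}, we obtain
\[
a\le\sigma(1-\mu(B'))+2/m\le\tau+o(b)-\sigma\mu(B')<\tau-b.
\]
This contradicts $a+b>\tau$.
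\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Theorem~\ref{general}}
Call two edges of a $k$-graph adjacent if they share at least $\ell$ vertices. The resulting connected classes of edges are its \emph{$\ell$-components}.
A \emph{perfect fractional $\ell$-cycle tiling} of a $k$-graph $F$ assigns nonnegative weights $c_\varphi$ to the homomorphisms $\varphi$ from $\ell$-cycles to $F$, so that $\sum_\varphi c_\varphi|\varphi^{-1}(v)|=1$ for every vertex $v$.

\begin{thm}[Lang and Sanhueza-Matamala {\cite[Definition 2.1 and Corollary 2.7]{LS}}]\label{frame}
Let $(k-\ell)\nmid k$ and $\delta\in[0,1]$. Suppose that for every $\eps>0$ and all large $n$, we can assign a spanning $\ell$-component $F(H)$ to each $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge(\delta+\eps)\binom{n-d}{k-d}$, so that
\begin{enumerate}[\rm(1)]
\item $F(H)$ has a perfect fractional $\ell$-cycle tiling;
\item if two such $k$-graphs $H,H'$ are obtained from the same $(n+1)$-vertex $k$-graph by deleting one vertex each, then $F(H)\cup F(H')$ has only one $\ell$-component.
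\end{enumerate}
Then $h_d^\ell(k)\le\delta$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
The lower bounds were proved in Section 1. Put $\delta=\max\{\kappa,\tau\}$ for Theorem~\ref{main}, and $\delta=\max\{\kappa,\tau+\kappa/2\}$ for Theorem~\ref{general}. We may assume $\delta<1$. For identically distributed $X_i$,
\begin{equation}\label{eq:space}
\text{every heavy set $A\subseteq U$ satisfies $\mu(\partial A)\ge1-\delta$.}
\end{equation}
This follows from Lemma~\ref{tiling} in the first case, and from Lemmas~\ref{tail} and~\ref{exist} in the second.

Let $H$ be as in Theorem~\ref{frame}, and give $V(H)^m$ the uniform measure. For a $d$-set $S$, let $E_S$ be the set of tuples whose entries together with $S$ form an edge. Then $\mu(E_S)\ge\delta+\eps/2$. By Lemma~\ref{exist}, $E_S$ has a heavy component $A_S$, and
\begin{equation}\label{eq:margin}
\mu(\partial A_S)\le1-\delta-\eps/2,\qquad\mu(A_S)\ge\mu(E_S)-\kappa/2\ge\kappa/2+\eps/2.
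\end{equation}
The edges formed by $S$ and the tuples of $A_S$ lie in one $\ell$-component of $H$.
If $|S\cap S'|=d-1$, then Lemma~\ref{connect} provides such edges for $S$ and for $S'$ that share at least $(d-1)+(m-s+1)=\ell$ vertices.
So this $\ell$-component does not depend on $S$. It is spanning, and we call it $F(H)$.

For (2), fix a $d$-set $S\subseteq V(H)\cap V(H')$. By \eqref{eq:margin}, the two sets $A_S$ chosen for $H$ and $H'$ remain heavy in $(V(H)\cup V(H'))^m$ when $n$ is large. Lemma~\ref{connect} then gives an edge of $F(H)$ and an edge of $F(H')$ sharing at least $\ell$ vertices.

For (1), let $e$ be an edge of $F(H)$ and let $W\subseteq e$ have size $w$. Split $W$ into $q+1$ sets of size $r$, and $e\setminus W$ into $q$ sets of size $s-r$.
Take an $\ell$-cycle made of blocks of $s$ vertices, where the number of blocks is a large multiple of $q(q+1)$. Each of its edges consists of $q$ blocks and the first $r$ vertices of the next.
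Map the first $r$ vertices of successive blocks periodically onto the parts of $W$, and the remaining vertices periodically onto the parts of $e\setminus W$.
This is a homomorphism. It sends a proportion $1/K$ of the cycle to each vertex of $W$, and a proportion $1/(qs)$ to each vertex of $e\setminus W$.

We now use duality as in \cite{AFHRRS}. If (1) fails, Farkas's lemma gives $\omega\colon V(H)\to\mathbb R$ with $\sum_v\omega(v)<0$ and $L(\omega|_e)\ge0$ for all edges $e$ of $F(H)$.
Let $S$ consist of $d$ vertices of least weight, and replace their weights by their average $\bar\omega<0$. This preserves the total weight. As $L$ is symmetric and concave, it also preserves $L(\omega|_e)\ge0$ for the edges containing $S$.
The function $1-\omega/\bar\omega$ is now nonnegative, vanishes on $S$, and has mean less than $1$.
Taking every $X_i$ to be this function, we get $A_S\subseteq U$. Then \eqref{eq:margin} contradicts \eqref{eq:space}.
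So Theorem~\ref{frame} applies, and $h_d^\ell(k)\le\delta$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{binom}}\label{appA}
Let $p_1,\dots,p_m\in[0,1]$ be the parameters of $Z$, and write $P_i=\PP(Z=i)$ and $W_j=\PP(j\le Z<j+s)$.

We begin with a variant of an argument of Hoeffding \cite{Hoeffding}.
Suppose that we minimize a continuous function of the $p_i$ which, near each minimizer, is the maximum of at most two expectations $\EE f(Z)$. Choose a minimizer with $\sum p_i^2$ largest. We claim that all $p_i\in(0,1)$ are equal.
If $0<p_1<p_2<1$, then $(p_1+p_2,p_1p_2)$ are local coordinates in which both expectations are affine.
Either both can be strictly decreased, or both are constant along a line. On such a line $(p_1+p_2)^2-2p_1p_2$ has no local maximum. Each alternative contradicts our choice.
So the chosen $Z$ is a translate of $\Bin(N,p)$ for some $N\le m$.

(a) Minimize $\max_jW_j$. The minimum is less than $1$ since $s\le m$, so at a minimizer the support has more than $s$ points.
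As $W_{j+1}-W_j=P_{j+s}-P_j$, strict log-concavity shows that the positive terms of $(W_j)$ strictly increase and then strictly decrease, with at most one tie at the top.
The argument above therefore applies. Adding an independent $\Bin(m-N,p)$ does not increase $\max_jW_j$, so the minimum is $1-\kappa$.

(b) Maximize the smaller of the two tails, and suppose that the maximum is positive. By the argument above, we may assume that $Z\sim\Bin(N,p)$ and $1\le j<n\le N$, where $n=j+s$.
One tail increases with $p$ and the other decreases, so we may assume that both equal $\alpha$. We will prove that
\begin{equation}\label{eq:tails}
P_n>P_j\quad\Longrightarrow\quad\PP(Z\ge n)>\PP(Z<j).
\end{equation}
Given this, $W_{j+1}\le W_j$, and the same argument for $N-Z$ gives $W_{j-1}\le W_j$. So $1-2\alpha=W_j=\max_iW_i\ge1-\kappa$, as required.

Assume that $P_n>P_j$, and suppose first that $j+n\le N$. Put $\rho_i=P_{i+1}/P_i$. For $i+i'=j+n-1$, the product
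\[
\rho_i\rho_{i'}=\Big(\frac p{1-p}\Big)^2\Big(1+\frac{(N+1)(N-j-n)}{(i+1)(i'+1)}\Big)
\]
is nondecreasing in $|i-i'|$. Multiplying over $j\le i<n$ gives $(P_n/P_j)^2>1$. So $\rho_{n+i}\rho_{j-1-i}>1$ for $0\le i<j$. Hence $P_{n+i}>P_{j-i}$ for $0\le i\le j$, which proves \eqref{eq:tails}.

Now suppose that $j+n\ge N+1$. The derivative of $\PP(Z\ge i)$ with respect to $\beta=\log\frac p{1-p}$ is the probability density
\[
f_i(\beta)=i(1-p)P_i=i\binom Ni\frac{e^{i\beta}}{(1+e^\beta)^{N+1}}.
\]
Let $f_j(\beta_0)=f_n(\beta_0)$. Our assumption implies $\beta>\beta_0$, so it suffices to show that $\int_{-\infty}^{\beta_0}f_n\ge\int_{\beta_0}^\infty f_j$.
Put $M(v)=\sqrt{f_j(\beta_0+v)f_n(\beta_0+v)}$ and $D(v)=M(-v)-M(v)$. The desired inequality becomes $\int_0^\infty D(v)e^{-sv/2}\,dv\ge0$, while $\int f_j=\int f_n$ becomes
\begin{equation}\label{eq:sinh}
\int_0^\infty D(v)\sinh(sv/2)\,dv=0.
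\end{equation}
The function $G(v)=\log(M(v)/M(-v))$ satisfies $G(0)=0$ and
\[
G'(v)=j+n-N-1-\frac{(N+1)\sinh\beta_0}{\cosh\beta_0+\cosh v}.
\]
If $\beta_0<0$, then $D<0$ on $(0,\infty)$, contrary to \eqref{eq:sinh}. So $\beta_0\ge0$ and $G$ is convex on $[0,\infty)$. Thus $D$ is first nonnegative and then nonpositive.
Since $e^{-sv/2}/\sinh(sv/2)$ is decreasing, the desired inequality follows from \eqref{eq:sinh}.\qed

\section{Proof of Lemma~\ref{tail}}\label{appB}
As in the proofs of Feige's inequality in \cite{Fu,NW}, we pass to half-spaces in a simplex by means of the following theorem.

\begin{thm}[Vlassis and Thomas \cite{VT}]\label{VT}
Let $(D_0,\dots,D_m)$ be uniform on the standard simplex, and put $G(x)=\PP(\sum_{i=1}^mx_iD_i\le1)$. If $X$ has independent nonnegative entries with means at most $1$, then $\PP(G(X)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{thm}

Put $z_j=\theta(\pi_j-\pi_{j-1})$ for $j\in[m]$, and $z_0=1-\theta\pi_m$. These numbers sum to $1$, and $z_1\le\dots\le z_m\le z_0/3$.
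For independent standard exponential variables $\mathcal E_0,\dots,\mathcal E_m$, let $Q(y)=\PP(\sum_{j=0}^my_j\mathcal E_j\le0)$.
If $L(X)\ge1$, then the vector with $y_0=-1$ and $y_j=X_{[j]}/\theta-1$ satisfies $\sum z_jy_j\ge0$ and $G(X/\theta)=Q(y)$.
By Theorem~\ref{VT} and monotonicity, it suffices to prove $Q(y)\le\tau(\theta)$ for all nonzero $y$ with
\begin{equation}\label{eq:cone}
y_1\ge\dots\ge y_m\ge y_0\qquad\text{and}\qquad\sum_{j=0}^mz_jy_j=0.
\end{equation}

As $Q$ is continuous and invariant under positive scaling, it has a maximizer $y$ on this set. Partition the indices into \emph{classes} according to the value of $y_j$.
If there are two classes and the upper one has size $j$, then
\[
Q(y)=\PP(D_1+\dots+D_j\le\theta\pi_j)=\PP(\Bin(m,\theta\pi_j)\ge j),
\]
and we are done. Suppose for a contradiction that there are at least three classes.

Since $y_0<0<y_1$, the density $\rho$ of $\sum y_j\mathcal E_j$ is positive and log-concave. Put
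\[
\phi(v)=\int_0^\infty\rho(-vt)e^{-t}\,dt=\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{(1-\mathrm i\xi v)\prod_j(1-\mathrm i\xi y_j)},\qquad\psi=1/\phi.
\]
Ball's theorem \cite{Ball} (see also \cite[Section 2.5]{BGVV}) states that $\mathbf v\mapsto(\int_0^\infty f(t\mathbf v)\,dt)^{-1}$ is convex for every positive integrable log-concave $f$. Applied to $f(x,t)=\rho(-x)e^{-|t|}$, it shows that $\psi$ is convex.

Fourier inversion gives $\partial_jQ=-\phi(y_j)$. Moving whole classes subject to \eqref{eq:cone}, we see that the value of $\phi$ on a class is proportional to the average of $z_j$ over that class. This average is strictly largest on the lowest class.
If only $y_0$ and $y_1$ were nonzero, then $\rho$ would peak at $0$, giving $\phi(0)>\phi(y_0)$, which is impossible.
So at least three coordinates are nonzero. We may therefore differentiate again under the integral, obtaining
\[
\partial_i\partial_jQ=-(1+\mathbf 1_{i=j})\,\phi[y_i,y_j].
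\]
Here $\phi[v,v']=(\phi(v)-\phi(v'))/(v-v')$, and $\phi[v,v]=\phi'(v)$.
By convexity, $\psi'>0$ from the second lowest class upwards. In particular, different classes have different averages of $z_j$.

We make two perturbations that preserve \eqref{eq:cone}.
First, suppose that a class other than the lowest has value $v$, at least two members, and constant $z_j$. Moving its first and last coordinates apart at unit speed gives second derivative $-2\phi'(v)>0$, which is impossible.
Second, suppose that the top class is a singleton with value $v$, and that the next class has $n$ members and value $v'$. Moving them at speeds $\psi(v)$ and $-\psi(v')/n$ gives second derivative
\[
2\psi'(v)+(1+1/n)\psi'(v')-2\psi[v,v']>0,
\]
which is also impossible.

Thus $z_j$ is not constant on the top class, which therefore contains $1,\dots,w+1$. Every intermediate class is a singleton of weight $z_m$, so there is exactly one.
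Let the lowest and top classes have sizes $n_0,n_2$ and total weights $b_0z_m,b_2z_m$. Then
\begin{equation}\label{eq:weights}
b_0\ge n_0+2,\qquad b_2=n_2-r\le n_2-1.
\end{equation}

Let $\lambda\in(0,1)$ be the relative position of the middle value between the other two. Up to scaling it determines $y$, and
\[
Q=\PP\big(\Delta_2-b_2z_m+\lambda(\Delta_1-z_m)\le0\big),
\]
where $(\Delta_0,\Delta_1,\Delta_2)$ has the Dirichlet distribution with parameters $(n_0,1,n_2)$.
Substituting $\Delta_1=z_m(1+t)$ gives, for a constant $c>0$,
\[
\frac{dQ}{d\lambda}=-c\int_{-1}^\infty t\,\omega(t)\,dt,\qquad\omega(t)=(b_2-\lambda t)_+^{n_2-1}\big(b_0-(1-\lambda)t\big)_+^{n_0-1}.
\]
All integrals below are over $[-1,\infty)$. At our maximizer $\int t\omega\,dt=0$. As $\omega$ is nonincreasing, pairing $t$ with $-t$ on $[-1,1]$ shows that
\[
\int t^3\omega\,dt=\int(t^3-t)\omega\,dt\ge0.
\]
Define measures
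\[
d\nu_2=\frac{(n_2-1)\,\omega\,dt}{b_2-\lambda t},\qquad d\nu_0=\frac{(n_0-1)\,\omega\,dt}{b_0-(1-\lambda)t}.
\]
When $n_0=1$, the second factor of $\omega$ is the indicator of $t<t_0:=b_0/(1-\lambda)$, and we let $\nu_0$ be the point mass $\omega(t_0-)/(1-\lambda)$ at $t_0$.
In all cases $-d\omega=\lambda\,d\nu_2+(1-\lambda)\,d\nu_0$ and $d^2Q/d\lambda^2=c(J_2-J_0)$, where $J_i=\int t^2\,d\nu_i$.

Put $J=\int t^2\omega\,dt$. Since $t^3/(b_2-\lambda t)\ge t^3/b_2$ wherever $\omega>0$, we have $\int t^3\,d\nu_2\ge0$. Hence
\begin{align*}
b_2J_2&=(n_2-1)J+\lambda\int t^3\,d\nu_2\ge(n_2-1)J,\\
b_0J_0&=(n_0-1)J+(1-\lambda)\int t^3\,d\nu_0\le(n_0-1)J-\int t^3\,d\omega=(n_0+2)J-\omega(-1),
\end{align*}
where the last step is an integration by parts.
By \eqref{eq:weights} we get $J_2\ge J>J_0$. So $d^2Q/d\lambda^2>0$, contradicting the choice of $y$.\qed

\end{document}
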